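\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}

\theoremstyle{definition}
\newtheorem*{definitionstar}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def \es {\emptyset}
\def \sm {\setminus}
\def \F {\mathcal{F}}
\def \G {\mathcal{G}}
\def \X {\mathcal{X}}
\def \Y {\mathcal{Y}}
\def \ce {\coloneqq}

\title{Maximal 3-wise Intersecting Families with Minimum Size:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of $\{1,\ldots,n\}$ is \emph{maximal $3$-wise intersecting} if any three of its members share an element and no larger family containing it has this property. Settling the first case of a problem of Erd\H os and Kleitman, Balogh, Chen, Hendrey, Lund, Luo, Tompkins and Tran showed that for large $n$ the smallest such families are the balanced pairs of linked cubes. We give a short, self-contained proof, which treats even and odd $n$ together and works for every $n\ge 80$.

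Our proof uses no stability result. A double count finds two complementary sets that each decompose in only one way, and these two decompositions determine the whole family.
\end{abstract}

\section{Introduction}

All sets below are subsets of $[n]\ce\{1,\ldots,n\}$. We write $S^c$ for $[n]\sm S$ and $S\Delta T$ for the symmetric difference of $S$ and $T$. For a family $\F$, the family of complements $\{F^c: F\in\F\}$ is denoted by $\bar{\F}$.

\begin{definitionstar}
A family $\F$ on $[n]$ is \emph{$k$-wise intersecting} if $F_1\cap\dots\cap F_k\neq\es$ for all $F_1,\ldots,F_k\in\F$, not necessarily distinct.\footnote{This is the convention of~\cite{BCHLLTT}. Requiring the sets to be distinct makes no difference for families with at least $k$ members.} It is \emph{maximal $k$-wise intersecting} if, in addition, it is not properly contained in another $k$-wise intersecting family on $[n]$.
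\end{definitionstar}

\begin{definitionstar}
A \emph{balanced pair of linked cubes} consists of the proper supersets of $S$ together with the proper supersets of $S^c$, for some $S\subseteq[n]$ with $\lfloor n/2\rfloor\le |S|\le\lceil n/2\rceil$. Its size is $2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-3$.
\end{definitionstar}

The question of how small a maximal $k$-wise intersecting family can be goes back to a 1974 paper of Erd\H os and Kleitman~\cite{EK}. For $k=3$ and large $n$, it was answered by Hendrey, Lund, Tompkins and Tran~\cite{HLTT} when $n$ is even, and by Balogh, Chen and Luo~\cite{BCL} when $n$ is odd. The two papers were later merged into~\cite{BCHLLTT}. We give a new proof of their theorem, with an explicit range of $n$.

\begin{theorem}\label{thm::main}
For every $n\ge 80$, the maximal $3$-wise intersecting families on $[n]$ of minimum size are exactly the balanced pairs of linked cubes.
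\end{theorem}

The earlier proofs first show that $\bar{\F}$ is close to a union of two cubes, and then remove the error by a perturbation argument. In~\cite{BCHLLTT}, the first step for even $n$ combines the method of Alon and Frankl~\cite{AF}, a stability theorem for graphs with few triangles, and entropy. For odd $n$, it needs the even case, a theorem of Ellis and Sudakov~\cite{ES} on making disjointness graphs bipartite, and a long analysis of the resulting bipartite graph. We use none of these tools. Instead, we look for sets of the following kind.

\begin{definitionstar}
Let $\G$ be a family on $[n]$. For $X\in\G$, let
\[
N(X)\ce\{j\in[n]: X\cup\{j\}\in\G\},
\]
and note that $X\subseteq N(X)$. A \emph{splitting} of a set $U$ is an unordered pair $\{X,Y\}$ of disjoint, possibly empty, members of $\G$ with $X\cup Y=U$. We call $U$ \emph{rigid} with respect to $\G$ if it has exactly one splitting $\{X,Y\}$, and this splitting satisfies
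\[
|X|,|Y|\ge 2\qquad\text{and}\qquad N(X)\cap N(Y)=\es.
\]
\end{definitionstar}

The role of the stability result is taken by the next theorem.

\begin{theorem}\label{thm::rigid}
Let $n\ge 80$, and let $\F$ be a maximal $3$-wise intersecting family on $[n]$ with $|\F|^2\le \frac92\cdot 2^n$. Then there is a set $U\subseteq[n]$ such that both $U$ and $U^c$ are rigid with respect to $\bar{\F}$.
\end{theorem}

Three of our steps have precedents. The starting point, Observation~\ref{obs}, is from~\cite{HLTT}. Counting the disjoint pairs whose union contains a fixed element, as we do in Lemma~\ref{lem::count}, is also done in~\cite{ES,BCL}, after an approximate bipartition has been found. Identifying a decomposition of a set by restricting it to a well-chosen subset, as we do in Claim~\ref{clm::partition}, is an idea used by Janzer~\cite[Lemma~1.2]{Janzer} for families already known to be close to a union of cubes.

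Section~\ref{sec::rigid} contains the proof of Theorem~\ref{thm::rigid}, and Section~\ref{sec::main} derives Theorem~\ref{thm::main} from it. Section~\ref{sec::largek} comments on larger $k$.

\section{Proof of Theorem~\ref{thm::rigid}}\label{sec::rigid}

Let $\F$ be a maximal $3$-wise intersecting family on $[n]$, let $\G\ce\bar{\F}$, and let $m\ce|\F|=|\G|$. Splittings and rigidity always refer to $\G$.

\begin{observation}[\cite{HLTT}]\label{obs}
The following hold.
\begin{itemize}
\item[(i)] No three members of $\G$, with repetition allowed, cover $[n]$.
\item[(ii)] $\G$ contains $\es$ and is closed downwards.
\item[(iii)] If $Z\notin\G$, then $Z^c$ has a splitting. In other words, every set outside $\F$ has a splitting.
\end{itemize}
\end{observation}

\begin{proof}
Taking complements, $\G$ is maximal subject to (i). Adding $\es$, or a subset of a member, preserves (i), which gives (ii). If $Z\notin\G$, then by maximality $Z\cup A\cup B=[n]$ for some $A,B\in\G$, possibly empty. By (ii), $\{Z^c\cap A,\ Z^c\sm A\}$ is a splitting of $Z^c$.
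\end{proof}

From now on we use (ii) without comment. For $i\in[n]$, let $q_i$ be the number of unordered pairs of distinct sets $A,B\in\G$ with $A\cap B=\{i\}$.

\begin{lemma}\label{lem::count}
For every $i\in[n]$, the number $b_i$ of non-rigid sets containing $i$ satisfies
\[
b_i\le \frac{m^2}{8}-2^{n-1}+2q_i+2(n+1)m.
\]
\end{lemma}

\begin{proof}
Let
\[
\X\ce\{X\in\G: i\in X\}\qquad\text{and}\qquad \Y\ce\{Y\in\G: Y\cup\{i\}\notin\G\}.
\]
The families $\X$, $\{X\sm\{i\}:X\in\X\}$ and $\Y$ partition $\G$. Hence $2|\X|+|\Y|=m$, and so
\begin{equation}\label{eqn::product}
|\X||\Y|\le m^2/8.
\end{equation}
Call a set $U$ containing $i$ \emph{exceptional} if at least one of the following holds:
\begin{itemize}
\item[(E1)] $U\in\F$;
\item[(E2)] $U=A\cup\{j\}$ for some $A\in\G$ and $j\in[n]$;
\item[(E3)] $U=A\cup B$ for some distinct $A,B\in\G$ with $A\cap B=\{i\}$.
\end{itemize}
The number $d$ of exceptional sets is at most $m+nm+q_i$.

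Suppose that $U$ contains $i$ and is not exceptional. Since (E1) fails, $U$ has a splitting. Let $\{X,Y\}$ be any splitting of $U$, labeled so that $i\in X$. Since (E2) fails, $|X|,|Y|\ge2$. Moreover $Y\in\Y$, as otherwise $X$ and $Y\cup\{i\}$ would witness (E3). Thus every splitting of $U$ gives a pair in $\X\times\Y$ with symmetric difference $U$.

If $U$ is also non-rigid, then there are at least two such pairs. This is clear if $U$ has two splittings. If $\{X,Y\}$ is its only splitting, then there is some $j\in N(X)\cap N(Y)$. We have $j\notin U$, since otherwise moving $j$ to the other part would give a second splitting. Both $X\cup\{j\}$ and $Y\cup\{j\}$ are in $\G$, while $Y\cup\{i,j\}\notin\G$ because $Y\cup\{i\}\notin\G$. So $(X\cup\{j\},Y\cup\{j\})$ is a second pair in $\X\times\Y$ with symmetric difference $U$.

Counting the pairs in $\X\times\Y$ by their symmetric difference, we get
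\[
|\X||\Y|\ge(2^{n-1}-d)+(b_i-d).
\]
Together with~\eqref{eqn::product} and the bound on $d$, this proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm::rigid}]
We have $\sum_i q_i\le\binom m2$, so after relabeling the ground set we may assume that $q_1+q_2\le m^2/n$. Exactly $2^{n-2}$ sets contain neither $1$ nor $2$. By Lemma~\ref{lem::count} and $m^2\le\frac92\cdot2^n$, the number of non-rigid sets is at most
\[
2^{n-2}+b_1+b_2\le 2^{n-2}+\frac{m^2}{4}-2^n+\frac{2m^2}{n}+4(n+1)m
\le\left(\frac38+\frac9n+\frac{9(n+1)}{2^{n/2}}\right)2^n.
\]
For $n\ge80$, the factor in parentheses is less than $\frac38+\frac9{80}+\frac1{80}=\frac12$. Hence one of the $2^{n-1}$ complementary pairs $\{U,U^c\}$ consists of two rigid sets.
\end{proof}

\section{Proof of Theorem~\ref{thm::main}}\label{sec::main}

We first recall why a balanced pair of linked cubes is maximal $3$-wise intersecting. Its family of complements, which we denote by $\G_S$, consists of the proper subsets of $S$ and of $S^c$. Covering $[n]$ by members of $\G_S$ takes two non-empty subsets of $S$ and two of $S^c$, so three members do not suffice. Now let $Z\notin\G_S$. If $Z$ meets both $S$ and $S^c$, then $Z^c$ is the union of $S\sm Z$ and $S^c\sm Z$, which are in $\G_S$. Otherwise $Z\in\{S,S^c\}$, and again $Z^c$ is a union of two members of $\G_S$. So $Z$ cannot be added.

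Let $n\ge80$, let $\F$ be a maximal $3$-wise intersecting family on $[n]$ of minimum size, and let $\G\ce\bar{\F}$. By the previous paragraph,
\begin{equation}\label{eqn::upper}
|\G|\le 2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-3.
\end{equation}
In particular $|\G|^2\le\frac92\cdot2^n$, so Theorem~\ref{thm::rigid} provides rigid sets $U$ and $U^c$. Let $\{X_1,X_2\}$ and $\{Y_1,Y_2\}$ be their respective splittings. The four sets $X_1,X_2,Y_1,Y_2$ partition $[n]$, and we call them \emph{blocks}. As $N(X_1)\cap N(X_2)=\es$, we can fix a partition $[n]=T_1\cup T_2$ with
\[
X_r\subseteq N(X_r)\subseteq T_r\qquad\text{for } r=1,2.
\]

\begin{claim}\label{clm::partition}
If $Z\subseteq U^c$ and $Z\notin\G$, then $T_1\sm Z\in\G$ and $T_2\sm Z\in\G$.
\end{claim}

\begin{proof}
By Observation~\ref{obs}(iii), $Z^c$ has a splitting $\{W_1,W_2\}$. Since $U\subseteq Z^c$, the pair $\{W_1\cap U,W_2\cap U\}$ is a splitting of $U$, and hence equals $\{X_1,X_2\}$. So we may assume that $X_r\subseteq W_r$ for $r=1,2$. As $W_r\in\G$, this gives $W_r\subseteq N(X_r)\subseteq T_r$. Since $W_1\cup W_2=Z^c$, it follows that $W_r=T_r\sm Z$.
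\end{proof}

\begin{claim}\label{clm::partner}
For every block $P$, there is a block $f(P)$ in the other splitting such that $B\cup f(P)\in\G$ for every $B\subsetneq P$.
\end{claim}

\begin{proof}
The roles of $U$ and $U^c$ are symmetric, so it is enough to consider $P=Y_1$. Let $y\in Y_1$. Then $y\in N(Y_1)$, so $y\notin N(Y_2)$, that is, $Y_2\cup\{y\}\notin\G$. By Claim~\ref{clm::partition},
\begin{equation}\label{eqn::large}
T_r\sm(Y_2\cup\{y\})\in\G\qquad\text{for all $y\in Y_1$ and $r=1,2$.}
\end{equation}
Suppose that $Y_1$ is contained in neither $T_1$ nor $T_2$. Taking $y\in Y_1\sm T_r$ in~\eqref{eqn::large}, we get $T_r\sm Y_2\in\G$ for $r=1,2$. These two sets and $Y_2$ cover $[n]$, contradicting Observation~\ref{obs}(i).

Hence $Y_1\subseteq T_r$ for some $r$. For this $r$ we have $T_r\sm Y_2=X_r\cup Y_1$, so~\eqref{eqn::large} says that $X_r\cup(Y_1\sm\{y\})\in\G$ for every $y\in Y_1$. Thus we can take $f(Y_1)\ce X_r$.
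\end{proof}

Let $H$ be the simple graph on the four blocks whose edges are the pairs $\{P,f(P)\}$. It is a subgraph of the cycle $X_1Y_1X_2Y_2$ and has no isolated vertex. Deleting one edge from each of the two perfect matchings of a $4$-cycle isolates a vertex, so $H$ contains a perfect matching. After relabeling, we may assume that $X_1Y_1$ and $X_2Y_2$ are edges of $H$. Let $S\ce X_1\cup Y_1$, so that $S^c=X_2\cup Y_2$.

\begin{claim}\label{clm::size}
$|\G|\ge 2^{|S|}+2^{|S^c|}-3$. If equality holds, then $\G=\G_S$.
\end{claim}

\begin{proof}
A block $P$ has $w(P)\ce2^{|P|}-2$ non-empty proper subsets, and $w(P)>0$ since $|P|\ge2$. By Claim~\ref{clm::partner}, $\G$ contains the following sets:
\begin{itemize}
\item[(a)] the empty set and the four blocks;
\item[(b)] $B$ and $B\cup f(P)$, for every block $P$ and every $\es\ne B\subsetneq P$;
\item[(c)] $B\cup C$, for every edge $PQ$ of $H$, every $\es\neq B\subsetneq P$ and every $\es\neq C\subsetneq Q$.
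\end{itemize}
Say that a set \emph{cuts} a block if it meets the block without containing it. The sets in (a) cut no block, those in (b) cut only $P$, and those in (c) cut exactly $P$ and $Q$. It follows that no set is listed twice. Therefore,
\begin{align*}
|\G|&\ge 5+2\sum_{P}w(P)+\sum_{PQ\in E(H)}w(P)w(Q)\\
&\ge 5+2\sum_{P}w(P)+w(X_1)w(Y_1)+w(X_2)w(Y_2)\\
&=\sum_{r=1}^2\big(w(X_r)+2\big)\big(w(Y_r)+2\big)-3=2^{|S|}+2^{|S^c|}-3.
\end{align*}
If equality holds, then $X_1Y_1$ and $X_2Y_2$ are the only edges of $H$, so $f(X_r)=Y_r$ and $f(Y_r)=X_r$ for $r=1,2$. A proper subset of $X_r\cup Y_r$ misses an element of $X_r$ or of $Y_r$, so it lies in $\G$ by Claim~\ref{clm::partner}. Thus $\G_S\subseteq\G$, and the two families have the same size.
\end{proof}

By Claim~\ref{clm::size} and~\eqref{eqn::upper},
\[
2^{|S|}+2^{n-|S|}-3\le|\G|\le2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-3.
\]
Over the integers, $2^s+2^{n-s}$ is minimized exactly at $s\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. So $|S|$ takes one of these values, and equality holds in Claim~\ref{clm::size}. Hence $\G=\G_S$, and $\F$ is a balanced pair of linked cubes.\qed

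\section{The Case when $k\ge4$}\label{sec::largek}

For fixed $k\ge4$, the smallest maximal $k$-wise intersecting family on $[n]$ has size $\Theta(2^{n/(k-1)})$. The lower bound is due to Hendrey, Lund, Tompkins and Tran~\cite{HLTT}, and the construction to Janzer~\cite{Janzer}. Janzer also showed that the direct analogue of Theorem~\ref{thm::main} is false: for large $n$, the family of complements cannot lie, up to $o(2^{n/(k-1)})$ sets, in the union of the $k-1$ cubes given by a balanced partition of $[n]$. Our proofs of Lemma~\ref{lem::count} and Claim~\ref{clm::partner} use the fact that a splitting has only two parts, and we obtain no new bound for $k\ge4$.

\end{document}
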